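\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage{times}
\newtheorem{notation}[theorem]{Notation}
\newcommand{\sm}{\setminus}
\newcommand{\cU}{{\cal U}}
\newcommand{\cK}{{\cal K}}

\title{\textsc{Treewidth} and \textsc{Pathwidth} parameterized by vertex cover: below $3^k$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\pagestyle{plain}
\maketitle

\begin{abstract}
For graphs with a vertex cover of size $k$, Chapelle, Liedloff, Todinca and
Villanger solved \textsc{Treewidth} and \textsc{Pathwidth} in $O^*(3^k)$ time, by
dynamic programming over the three-partitions of the cover. We show that all but
an exponentially small fraction of these partitions can be avoided. We obtain
deterministic algorithms running in $O^*(2.93^k)$ time for \textsc{Treewidth} and
in $O^*(2.68^k)$ time for \textsc{Pathwidth}. On bipartite graphs with $n$ vertices
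they run in $O(1.712^n)$ and $O(1.638^n)$ time.
\end{abstract}

\section{Introduction}

An exact algorithm for an NP-hard graph problem is judged by the parameter that
appears in the exponent and by the growth of the running time in that parameter.
For \textsc{Treewidth} and \textsc{Pathwidth} these two criteria pull in opposite
directions. In terms of the number $n$ of vertices, the problems can be solved in
$O(1.7347^n)$ time~\cite{FV10} and $O(1.89^n)$ time~\cite{KKKTT}, respectively. In
terms of the treewidth $w$ itself, the best bound for \textsc{Treewidth} is
$O^*(2^{O(w^2)})$~\cite{KL}. Here and below, $O^*$ hides factors polynomial in $n$.

The size $k$ of a minimum vertex cover lies between these two parameters. Chapelle,
Liedloff, Todinca and Villanger~\cite{CLTV} solved both problems in $O^*(3^k)$ time.
A bag splits the cover into the vertices below it, in it and above it, and their
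algorithms visit all such three-partitions. Fomin et al.~\cite{FLMT} later showed
that there are $O^*(3^k)$ minimal separators and $O^*(4^k)$ potential maximal
cliques. Korhonen~\cite{Kor} proved that the latter bound is tight, so listing all
potential maximal cliques cannot give a faster algorithm. Molter, Zehavi and
Zivan~\cite{MZZ} extended the approach of~\cite{CLTV} to a single-exponential
algorithm for \textsc{Treewidth} parameterized by feedback vertex set. To our
knowledge, the base $3$ has not been improved for either problem.

\paragraph{Our results.}
We solve \textsc{Treewidth} in $O^*(2.93^k)$ time (Theorem~\ref{th:tw}) and
\textsc{Pathwidth} in $O^*(2.68^k)$ time (Theorem~\ref{th:pw}). Both algorithms are
deterministic and return an optimal decomposition. For bipartite graphs this
improves the bound $O^*(3^{n/2})$ of~\cite{CLTV}. We do not reach $O^*(2^k)$, the
bound known for \textsc{Cutwidth}~\cite{CLPPS}.

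The saving comes from two facts. No bag needs more than $k+1$ vertices. Moreover, a
separator vertex with a single neighbor ahead of it can be exchanged for that
neighbor. We prove that there are only $O^*(2.68^k)$ relevant separators that are
this small and admit no such exchange of a vertex outside the cover. This is enough
for pathwidth. For treewidth we must also do without the subset convolution
of~\cite{CLTV}, which alone costs $3^k$. We choose a decomposition whose branching
bags admit essentially no exchange in any direction, and we list these bags directly.

Several ingredients are borrowed. The exchange is the pushing, or commitment, rule
of the pathwidth algorithms of Suchan and Villanger~\cite{SV} and Kitsunai et
al.~\cite{KKKTT}; related modifications of tree decompositions are used
in~\cite{MZZ}. Extremal choices of a tree decomposition are classical, see
e.g.~\cite{BD}. Our search for branching bags refines the enumeration of connected
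sets by Fomin and Villanger~\cite{FV12}. Counting objects through disjoint events
follows Paturi, Pudl\'ak and Zane~\cite{PPZ}, and we bound the probabilities of
these events by an inequality of Sah, Sawhney, Stoner and Zhao~\cite{SSSZ}.

\section{Preliminaries}

Components can be treated separately, so the input $G=(V,E)$ is a simple connected
graph with $n\ge 2$ vertices. We fix a linear order on $V$. For $U\subseteq V$, let
$N(U)$ be the set of vertices outside $U$ with a neighbor in $U$, let
$N[U]=U\cup N(U)$, and let $d(U)=|N(U)|$. The \emph{components} of $U$ are the vertex
sets of the components of $G[U]$. If $U'$ is a union of components of $U$, then
$N(U')\subseteq N(U)$. We write $U+v$ and $U-v$ for $U\cup\{v\}$ and $U\sm\{v\}$. The
symbol $\bot$ is a dummy vertex with $N[\bot]=\emptyset$.

A \emph{tree decomposition} assigns a bag of vertices to each node of a tree, so
that every edge lies in a bag and the nodes containing any given vertex form a
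nonempty subtree. Its width is the largest bag size minus one. The \emph{treewidth}
is the least possible width, and the \emph{pathwidth} is the least possible width
when the tree is a path.

\begin{proposition}[\cite{CKX}]\label{pr:vc}
A minimum vertex cover can be found in $O^*(1.28^k)$ time, where $k$ is its size.
\end{proposition}

Let $C$ be a minimum vertex cover, $k=|C|$ and $S=V\sm C$. The bags $C+s$ for
$s\in S$ form a path decomposition of width $k$. It therefore suffices to decide,
for each $t\le k-1$, whether the width is at most $t$. We fix such a $t$.

A nonempty connected set $D$ is \emph{good} if the graph obtained from $G[N[D]]$ by
making $N(D)$ a clique has treewidth at most $t$. Thus $G$ has treewidth at most $t$
if and only if $V$ is good. If $\Omega$ is a bag of a tree decomposition of width at
most $t$, then every component of $G-\Omega$ is good. We use the following form of
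the recurrence of Arnborg, Corneil and Proskurowski.

\begin{proposition}[\cite{ACP}]\label{pr:acp}
A nonempty connected set $D$ is good if and only if $d(D)\le t$ and, for some
$v\in D$, all components of $D-v$ are good.
\end{proposition}
\begin{proof}
For sufficiency, attach decompositions for the components to the bag $N(D)+v$. For
necessity, take an elimination ordering of width at most $t$ that ends with the
clique $N(D)$, and let $v$ be the last vertex of $D$. For every connected set $D'$
that equals $D$ or is a component of $D-v$, the set $N(D')$ consists of later
neighbors of the last vertex of $D'$ in the filled graph. So $N(D')$ is a clique of
that graph, of size at most $t$.
\qed
\end{proof}

\begin{proposition}[\cite{Kin}]\label{pr:vs}
$G$ has pathwidth at most $t$ if and only if $V$ can be obtained from $\emptyset$ by
adding one vertex at a time, so that every intermediate set $U$ has $d(U)\le t$.
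\end{proposition}

\begin{proposition}[{\cite[Theorem 1.7]{SSSZ}}]\label{pr:sssz}
Let $\Gamma$ be a graph, $\delta_v$ the degree of its vertex $v$, and $\mu>0$. Then,
summing over the independent sets $I$ of $\Gamma$,
\[\sum_I\mu^{|I|}\ \ge\ \prod_v\bigl(1+(\delta_v+1)\mu\bigr)^{1/(\delta_v+1)}.\]
\end{proposition}

\subsubsection*{Closed sets}

\begin{definition}
A set $U$ is \emph{anchored} if every vertex of $U\cap S$ has a neighbor in $U$. A
vertex $s\in N(U)\cap S$ is \emph{loose} for $U$ if it has at most one neighbor
outside $N[U]$. The set $U$ is \emph{closed} if it has no loose vertex. For
$F\subseteq S$, it is \emph{$F$-closed} if $U\cap F=\emptyset$ and all its loose
vertices belong to $F$.
\end{definition}

If $s$ is loose for $U$ and $U\subseteq U'$, then $s$ belongs to $U'$ or is loose for
$U'$. Hence $d(U'+s)\le d(U')$, and every closed superset of $U$ contains $s$.

The \emph{closure chain} of $U$ starts with $U$ and adds loose vertices, one at a
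time, until the set is closed. It always takes a loose vertex with the fewest
neighbors outside the current closed neighborhood, and breaks ties by the order
on~$V$. The value of $d$ never increases along the chain, and anchored sets remain
anchored.

The next lemma says that exchanges inside a bag are possible, apart from those near
one exceptional vertex.

\begin{lemma}\label{le:spare}
Let $A$ and $\Omega$ be disjoint sets with $N(A)\subseteq\Omega$, $d(A)\le t$ and
$|\Omega|\le t+1$. There is $z\in\Omega\cup\{\bot\}$ with $N[z]\cap A=\emptyset$ such
that $d(A+s)\le t$ for every $s\in(\Omega\cap S)\sm N[z]$ that has at most one
neighbor outside $A\cup\Omega$.
\end{lemma}
\begin{proof}
For such an $s$, the set $N(A+s)$ consists of vertices of $\Omega-s$ and at most one
other vertex. If $|\Omega|\le t$, take $z=\bot$. Otherwise take
$z\in\Omega\sm N(A)$; then $N(A+s)$ also avoids $z$.
\qed
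\end{proof}

\begin{lemma}\label{le:list}
Given $L\subseteq C$ and $F\subseteq S$, the anchored $F$-closed sets $U$ with
$U\cap C=L$ and $d(U)\le k$ can be listed in
$O^*(1.08^{|L|}\cdot1.6^{k-|L|})$ time.
\end{lemma}
\begin{proof}
Let $s_1,\dots,s_p$ be the vertices of $(N(L)\cap S)\sm F$. We decide for each of them
in turn whether it belongs to $U$. A node at depth $j$ of the search tree is a
partition $(A,W)$ of $\{s_1,\dots,s_j\}$. Put $X=N(L\cup A)\cap C$ and
$R=C\sm(L\cup X)$. We keep the node only if $|X|+|W|\le k$ and every vertex of $W$
has at least two neighbors in $R$.

If $U$ is one of the required sets, then all nodes with
$A=U\cap\{s_1,\dots,s_j\}$ are kept, and $U=L\cup A$ at depth $p$. So it suffices to
bound the number of nodes kept at each depth.

Let $Z$ contain each vertex of $C\sm L$ independently with probability $5/8$. For a
kept node, choose two neighbors in $R$ of each vertex of $W$. These pairs are the
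edges of a graph $\Gamma$ on $R$. Associate with the node the event that
$X\subseteq Z$ and $Z\cap R$ is independent in $\Gamma$. On this event, for
$i\le j$, we have $s_i\in A$ if and only if $N(s_i)\subseteq L\cup Z$. Hence the
events of distinct nodes of the same depth are disjoint.

For every integer $\delta\ge0$,
\begin{equation}\label{eq:num}
\Bigl(\frac{8+5\delta}{3}\Bigr)^{1/(\delta+1)}\ \ge\
\frac95\Bigl(\frac{25}{27}\Bigr)^{\delta/2}.
\end{equation}
Indeed, both sides decrease with $\delta$. For $\delta\le2$ the left side exceeds
$1.81$. For $10\le\delta\le15$ the left side exceeds $1.230$ and the right side is
below $1.226$. For $\delta\ge16$ the right side is below $1$. The remaining values
are as follows.
\[
\begin{array}{r|ccccccc}
\delta&3&4&5&6&7&8&9\\\hline
\text{left}\ge\ &\ 1.663\ &\ 1.563\ &\ 1.491\ &\ 1.437\ &\ 1.394\ &\ 1.360\ &\ 1.332\\
\text{right}\le\ &1.604&1.544&1.485&1.429&1.375&1.324&1.274
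\end{array}
\]
By Proposition~\ref{pr:sssz} with $\mu=5/3$ and by~\eqref{eq:num}, the event of the
node has probability
\[
\Bigl(\frac58\Bigr)^{|X|}\Bigl(\frac38\Bigr)^{|R|}\sum_I\Bigl(\frac53\Bigr)^{|I|}
\ \ge\ \Bigl(\frac58\Bigr)^{|X|}\Bigl(\frac{27}{40}\Bigr)^{|R|}
\Bigl(\frac{25}{27}\Bigr)^{|W|}.
\]
Since $|W|\le k-|X|=|L|+|R|$ and $\frac{27}{40}\cdot\frac{25}{27}=\frac58$, this is at
least $(5/8)^{k-|L|}(25/27)^{|L|}$. Thus at most $1.6^{k-|L|}\cdot1.08^{|L|}$ nodes
are kept at each depth.
\qed
\end{proof}

Summed over all $L\subseteq C$, the bound of Lemma~\ref{le:list} is
$(1.08+1.6)^k=2.68^k$.

\subsubsection*{Runs}

Let $b=\lceil\sqrt k\,\rceil$. A vertex set is \emph{small} if it contains at most
$b$ vertices of $C$, and \emph{big} otherwise.

\begin{definition}
A \emph{vertex step} goes from a set $A$ to $A+v$, where $v\notin A$ and
$d(A+v)\le t$. A \emph{graft} goes from $A$ to $A\cup P$, where $P$ is a small good
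set disjoint from $N[A]$ and $d(A\cup P)\le t+1$. A \emph{run} is a possibly empty
sequence of such steps. It is \emph{linear} if it contains no graft. We say that $A$
\emph{leads to} $T$ if there is a run from $A$ to $T$.
\end{definition}

\begin{lemma}\label{le:commit}
If $A$ leads to a closed set $T$ and $s$ is loose for $A$, then $A+s$ leads to $T$.
The same holds for linear runs.
\end{lemma}
\begin{proof}
Let $A=A_0,\dots,A_p=T$ be a run. We have $s\in T$ and $d(A_i+s)\le d(A_i)$ for all
$i$. Add $s$ to every set of the run. A vertex step remains a vertex step, or
disappears if it adds $s$. A graft of $P$ onto $A_i$ does not add $s$, because
$s\in N[A_i]$. It remains a graft unless $s$ has a neighbor $y\in P$.

In that case $y$ is the only neighbor of $s$ outside $N[A_i]$. In the graph that
defines the goodness of $P$, contract the edge $sy$ into $y$. This makes $N(P)-s+y$ a
clique, so the components of $P-y$ are good. Graft them one at a time onto $A_i+s$;
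all neighborhoods lie in $N(A_{i+1})-s+y$. Then add $y$. The result is $A_{i+1}+s$,
whose neighborhood is $N(A_{i+1})-s$ and has size at most $t$.
\qed
\end{proof}

\begin{lemma}\label{le:first}
Let $U\ne T$ be anchored sets such that $d(U)\le t$ and $U$ leads to $T$. Then $T$ is
reached by a run from a set $Y$ of one of the following forms.
\begin{enumerate}
\item[(a)] $Y=U+s$, where $s\in N(U)\cap S$ and $d(Y)\le t$.
\item[(b)] $Y=(U\cup Q)+v$, where $v\in C\sm U$, $Q\subseteq(N(v)\cap S)\sm N[U]$, all
vertices of $Q$ have degree at most $t$, and $d(Y)\le t$.
\item[(c)] $Y=U\cup P$ is obtained from $U$ by a graft, and $P\cap C\ne\emptyset$.
\end{enumerate}
If there is a linear run from $U$ to $T$, then (a) or (b) holds with a linear run
from $Y$, and in case (b) also $d(U\cup Q)\le t$.
\end{lemma}
\begin{proof}
Let $A^\circ$ be obtained from $A$ by deleting the vertices of $S$ that are isolated
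in $G[A]$. Every set between $A^\circ$ and $A$ has its neighborhood in $N(A)$. Take a
run $A_0,\dots,A_p$ from $U$ to $T$, so that $A_0^\circ=U$ and $A_p^\circ=T$.

If $A_{i+1}^\circ\ne A_i^\circ$, then the step adds a vertex of $N(A_i)\cap S$, grafts
a set meeting $C$, or adds a vertex $v\in C$. In the first two cases the same step
goes from $A_i^\circ$ to $A_{i+1}^\circ$. In the third case
$A_{i+1}^\circ=(A_i^\circ\cup Q)+v$, where $Q=N(v)\cap(A_i\sm A_i^\circ)$. Each vertex
of $Q$ entered the run as an isolated vertex, so it has degree at most $t$. We can
therefore graft the vertices of $Q$ one at a time, or add them by vertex steps if
the run is linear, and then add $v$.

This gives a run through all the sets $A_i^\circ$. Let $Y$ be the first of them that
differs from $U$.
\qed
\end{proof}

\section{\textsc{Treewidth} parameterized by vertex cover}\label{se:tw}

We apply Proposition~\ref{pr:acp} to a restricted family $\cU$ of vertex sets. The
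\emph{marking algorithm} considers all singletons and all components of members of
$\cU$, by increasing size. It marks such a set $D$ if $d(D)\le t$ and, for some
$v\in D$, all components of $D-v$ are marked. Marked sets are good. A set is
\emph{certified} if all its components are marked. The following is immediate.
\begin{quote}
$(*)$\quad If $A$ is certified, $d(A+v)\le t$ and $A+v\in\cU$, then $A+v$ is certified.
\end{quote}

The family $\cU$ depends on a list $\cK$ of candidate bags, which is constructed in
Section~\ref{se:forks}. For $L,X\subseteq C$, let
$P(L,X)=L\cup\{s\in N(L)\cap S: N(s)\subseteq L\cup X\}$.

\begin{notation}\label{no:base}
The \emph{base sets} are of three types.
\begin{enumerate}
\item For disjoint $L,L'\subseteq C$ with $|L'|\le b$, and $z,z'\in V\cup\{\bot\}$, put
\begin{align*}
F_1&=S\cap\bigl((N(L)\cap N[z])\cup(N(L')\cap N[z'])\cup(N(L)\cap N(L'))\bigr),\\
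F_2&=(S\cap N(L)\cap N[z])\cup\{s\in S\sm N(L):\deg(s)>t\}.
\end{align*}
Take all anchored sets $Y$ with $Y\cap C=L\cup L'$ and $d(Y)\le k$ that are
$F_1$-closed or $F_2$-closed.
\item For $X\subseteq C$, $v\in V$ and disjoint nonempty sets
$L_1,\dots,L_q\subseteq C$ ($q\ge0$) of total size at most $b$, take
\[\{v\}\cup P(L_1,X)\cup\dots\cup P(L_q,X)\cup\{s\in N(v)\cap S:N(s)\subseteq X\}.\]
\item For $\Omega\in\cK$, take every union of big components of $G-\Omega$.
\end{enumerate}
Let $Y\oplus v$ be the union of $Y+v$ and all components of $G-N[Y]$ adjacent to $v$.
The family $\cU$ consists of the members of the closure chains of $Y$, $Y+v$ and
$Y\oplus v$, for all base sets $Y$ and all $v\in V$.
\end{notation}

Every closed anchored set $Y$ with $d(Y)\le k$ is of type 1: take $L'=\emptyset$ and
$z=\bot$.

We first deal with small sets. Call $D$ \emph{saturated} if no $s\in N(D)\cap S$
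satisfies $N(s)\subseteq N[D]$.

\begin{lemma}\label{le:small}
Every small, good, saturated set $D$ is marked.
\end{lemma}
\begin{proof}
We use induction on $|D|$. Singletons are clear. Otherwise let $L=D\cap C$ and
$X=N(D)\cap C$, so that $L\ne\emptyset$ and $D=P(L,X)$.

For a set $A$, let $A^*$ be obtained by adding all $s\in N(A)\cap S$ with
$N(s)\subseteq N[A]$. The set $A^*$ is saturated, satisfies $N[A^*]=N[A]$, and lies on
the closure chain of $A$. It is good if $A$ is. Choose a minimal good set $H$ with
$H^*=D$. It suffices to find a marked base set $H'$ with $H\subseteq H'\subseteq D$.
Indeed, $D$ then lies on the closure chain of $H'$, and $(*)$ applies. Note that any
such $H'$ has $d(H')\le d(H)\le t$.

Let $v\in H$ be given by Proposition~\ref{pr:acp}, and let $\Omega=N(H)+v$. Let
$D_1,\dots,D_q$ be the components of $H-v$ that meet $C$. Any other component is a
single vertex of $S$, and such components exist only if $v\in C$.

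Suppose that $v\in S$ and $q=1$, so that $H=D_1+v$. By minimality,
$D_1^*\subsetneq D$, and hence $v\notin D_1^*$. By induction, $D_1^*$ is marked. Since
$D_1^*=P(L,N(D_1)\cap C)$, the set $H'=D_1^*+v$ is of type 2, and it is marked.

Otherwise $v\in C$ or $q\ge2$. Put $X'=\Omega\cap C$, $L_i=D_i\cap C$ and
$D_i'=P(L_i,X')$. Then $D_i\subseteq D_i'\subseteq D-v$, and $D_i'$ is saturated. The
vertices of $D_i'\sm D_i$ lie in $N(D_i)\subseteq\Omega$. Adding them to $D_i$ one at a
time keeps the neighborhood inside a proper subset of $\Omega$. So $D_i'$ is good, and
it is marked by induction.

Let $H'$ be the set of type 2 given by $X'$, $v$ and $L_1,\dots,L_q$. Then
$H\subseteq H'\subseteq D$. The components of $H'-v$ are the sets $D_i'$ and some single
vertices $s\in S$ with $N(s)\subseteq X'$. Such an $s$ is a good component of $H-v$ or
belongs to $\Omega$. In both cases its degree is at most $t$. Hence $H'$ is marked.
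\qed
\end{proof}

Next we show that the algorithm can follow any run.

\begin{lemma}\label{le:run}
Let $T$ be closed and anchored, with $d(T)\le t$. Suppose that some anchored,
certified base set $Y$ with $d(Y)\le t+1$ leads to $T$. Then $T$ is certified.
\end{lemma}
\begin{proof}
Call a set $U$ \emph{useful} if it is closed, anchored and certified, has
$d(U)\le t$, and leads to $T$. We first claim that every set $Y$ as in the statement
is contained in a useful set. If $d(Y)\le t$, take the end of its closure chain and
use $(*)$ and Lemma~\ref{le:commit}.

Let $d(Y)=t+1$. A graft cannot shrink the neighborhood. So a run from $Y$ to $T$
starts with grafts of some components $P_1,\dots,P_j$ of $G-N[Y]$ ($j\ge0$), followed
by a vertex step adding some $v$. Every vertex of $N(P_i)$ has a neighbor in $Y$, so
$P_i$ is saturated, and it is marked by Lemma~\ref{le:small}. The vertex step must
reduce the neighborhood to $N(Y)-v$. Thus $v\in N(Y)$, and every component of
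$G-N[Y]$ adjacent to $v$ is among the $P_i$. Therefore $Y\oplus v$ is anchored, has
$d(Y\oplus v)=t$, and is certified by $(*)$. It leads to $T$, as the remaining $P_i$
can be grafted afterwards. The end of its closure chain is useful, which proves the
claim.

Now let $U$ be a maximal useful set, and let $L=U\cap C$. It is a base set. Suppose
that $U\ne T$ and apply Lemma~\ref{le:first}. Case (a) is impossible, since the
closure chain of $U+s$ would end in a larger useful set. In the other two cases we
show that $Y$, suitably chosen, is a certified base set. It is anchored, so the claim
then contradicts the maximality of $U$. We use throughout that $Y+s$ leads to $T$ and
$d(Y+s)\le d(Y)$ whenever $s$ is loose for $Y$.

\smallskip\noindent\emph{Case (b).}
Choose $Q$ maximal. Let $z$ be given by Lemma~\ref{le:spare} for $A=U$ and
$\Omega=N(Y)+v$. Define $F_2$ from $L$ and $z$. Then $Y\cap F_2=\emptyset$.

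Suppose that $s\notin F_2$ is loose for $Y$. If $s\notin N(U)$, then $s$ is adjacent
to $v$ and has degree at most $t$, so $Q$ could be enlarged by $s$. If $s\in N(U)$,
then $s\notin N[z]$, so $d(U+s)\le t$. From $U+s$ we can graft the vertices of $Q$, with
all neighborhoods inside $N(Y+s)+v$, and then add $v$. This gives case (a). Hence $Y$
is $F_2$-closed, and is of type 1 with $L'=\{v\}$. The set $U\cup Q$ is certified, and
by $(*)$ so is $Y$.

\smallskip\noindent\emph{Case (c).}
Choose $P$ maximal, and let $L'=P\cap C$. Apply Lemma~\ref{le:spare} with
$\Omega=N(Y)$ to $A=U$ and to $A=P$, obtaining $z$ and $z'$. Define $F_1$ from
$L,L',z,z'$. Then $Y\cap F_1=\emptyset$.

Suppose that $s\notin F_1$ is loose for $Y$. It has neighbors in exactly one of $U$
and $P$. If they are in $U$, then $d(U+s)\le t$ and $P$ can be grafted onto $U+s$,
which gives case (a). If they are in $P$, then $d(P+s)\le t$. So $P+s$ is good and can
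be grafted onto $U$, against the choice of $P$. Hence $Y$ is $F_1$-closed, and is of
type 1.

Finally, a vertex $s\in N(P)\cap S$ with $N(s)\subseteq N[P]$ would be loose for $Y$.
It would have no neighbor in $U$ and would lie outside $N[z']$, hence outside $F_1$.
So $P$ is saturated. By Lemma~\ref{le:small} it is marked, and $Y$ is certified.
\qed
\end{proof}

It remains to connect runs at the branching nodes of a decomposition.

\begin{definition}
A \emph{frame} is a tree decomposition of width at most $t$ together with a subtree
of maximum degree at most three, its \emph{trunk}. Nodes of degree three in the trunk
are \emph{forks}, and components of the tree minus the trunk are \emph{twigs}. We
require that no twig is attached to a fork and that, for each twig, the vertices
occurring only in that twig form a small set. The \emph{weight} of the frame is the
sum of $|\Omega\cap C|+2|\Omega\cap S|$ over all forks, where $\Omega$ is the bag of the
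fork. A frame of least weight is \emph{minimum}.
\end{definition}

If $G$ has treewidth at most $t$, then it has a frame: take a decomposition whose tree
has maximum degree three, and let the trunk be the whole tree.

Deleting a fork with bag $\Omega$ leaves three \emph{branches}, and each component of
$G-\Omega$ occurs in exactly one of them. The \emph{side} $B_i$ is the union of the big
components that occur in branch $i$. Sides are anchored. A side is \emph{full} if
$d(B_i)=t+1$, in which case $N(B_i)=\Omega$.

\begin{lemma}\label{le:fork}
Let $a$ be a fork of a minimum frame, with bag $\Omega$ and sides $B_1,B_2,B_3$.
\begin{enumerate}
\item[(i)] Every vertex of $\Omega$ has neighbors in at least two sides.
\item[(ii)] If $B_i$ is not full, then it is closed. Moreover, there is
$z_i\in\Omega\cup\{\bot\}$ with $N[z_i]\cap B_i=\emptyset$ such that every
$s\in(N(B_i)\cap S)\sm N[z_i]$ has at least two neighbors outside $B_i\cup\Omega$.
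\end{enumerate}
\end{lemma}
\begin{proof}
We can \emph{move the small components to branch $j$}, as follows. Delete all small
components of $G-\Omega$ from all bags. Insert a trunk node $a'$ with bag $\Omega$
between $a$ and branch $j$. For each small component $D$, copy the original
decomposition, intersect its bags with $N[D]$, and attach the copy of $a$ to $a'$. The
copies are new twigs. The result is a frame of no larger weight, in which $a$ has the
same bag and the same sides.

(i) Suppose that $v\in\Omega$ has no neighbor in the two sides other than $B_j$. Move
the small components to branch $j$. All edges at $v$ are now covered in that branch,
which includes $a'$. So $v$ can be deleted from $a$ and from the other two branches.
This decreases the weight, a contradiction.

(ii) Let $z_i$ be given by Lemma~\ref{le:spare} for $A=B_i$. Suppose that some
$s\in(N(B_i)\cap S)\sm N[z_i]$ has at most one neighbor outside $B_i\cup\Omega$. Then
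$d(B_i+s)\le t$. By (i), $s$ has exactly one such neighbor $y$, and $y\in B_j$ for some
$j\ne i$. Modify the frame as follows.
\begin{enumerate}
\item Move the small components to branch $j$.
\item Delete the vertices of $\Omega\sm N(B_i)$ from branch $i$.
\item Replace $s$ by $y$ in $a$ and in branch $j$, and delete $s$ from the third branch.
\item Insert a trunk node with bag $N(B_i+s)+s$ between $a$ and branch $i$.
\end{enumerate}
The new bag has size at most $t+1$ and contains $N(B_i)$. It covers all edges from $s$
to vertices outside $B_i$. The edges inside $\Omega-s$ are still covered at $a$. The
nodes containing $y$ are connected, because $s$ and $y$ shared a bag in branch $j$. No
further vertex has become confined to a twig. So we have a frame. The contribution of
$a$ to the weight has dropped and no other contribution has grown, a contradiction.

To see that $B_i$ is closed, it remains to consider $s\in N(B_i)\cap S\cap N[z_i]$.
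Such an $s$ has two neighbors outside $N[B_i]$, namely $z_i$ and, by (i), a vertex of
another side.
\qed
\end{proof}

\begin{lemma}\label{le:full}
In a minimum frame, let $B$ be a full side of a fork $a$ with bag $\Omega$. The branch
containing $B$ has a fork with bag $\Omega$, two of whose sides are nonempty and have
union $B$. Its third side, the one in the direction of $a$, is full.
\end{lemma}
\begin{proof}
Root the tree at $a$. For each component $D$ of $B$, the nodes whose bags meet $D$ form
a subtree. As $D$ is big, this subtree is not contained in a twig, so its top node
$a_D$ lies on the trunk. Let $a'$ be the lowest common ancestor of the nodes $a_D$. It
lies in the branch containing $B$.

Every vertex of $\Omega=N(B)$ occurs at $a$ and at or below some $a_D$, hence also at
$a'$. Since $|\Omega|=t+1$, the bag of $a'$ is $\Omega$. So $a'$ differs from every
$a_D$. It is therefore a fork, and both of its lower branches contain some $a_D$. Its
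lower sides have union $B$. Its third side is the union of the other two sides of $a$,
and is full by Lemma~\ref{le:fork}(i).
\qed
\end{proof}

\begin{theorem}\label{th:mark}
Given $\cK$, the marking algorithm runs in
$O^*\bigl((2.68^k+|\cK|)\,k^{O(\sqrt k)}\bigr)$ time. If it marks $V$, then $G$ has
treewidth at most $t$. Conversely, it marks $V$ if $\cK$ contains the bags of all forks
of some minimum frame.
\end{theorem}
\begin{proof}
By Lemma~\ref{le:list}, the sets of type 1 are listed in
$O^*(2.68^kk^{O(\sqrt k)})$ time. There are $O^*(2^kk^{O(\sqrt k)})$ sets of type 2.
There are at most $2^{\sqrt k}|\cK|$ sets of type 3, since $G-\Omega$ has at most
$\sqrt k$ big components. Each base set contributes polynomially many members to $\cU$.
With the sets stored in a trie, each is processed in polynomial time. Marked sets are
good, which gives the second statement.

For the converse, attach a new trunk node with an empty bag to a node that has degree
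at most one in the trunk, and root the frame at the new node. We show, by induction
from the leaves, that the lower sides of all forks are certified, and finally that $V$
is. So let $T$ be a lower side of a fork $a$, or let $T=V$ and let $a$ be the root.

If $T$ is a full side, then by Lemma~\ref{le:full} it is the union of the lower sides
of a lower fork, and we are done. Otherwise $T$ is closed and anchored, and
$d(T)\le t$.

Follow the trunk down from $a$, in the branch of $T$, to the first node $a'$ that is a
fork or has no child in the trunk. Let $Y$ be the union of the lower sides of $a'$ in
the first case, and $\emptyset$ in the second. Then $Y\subseteq T$ is an anchored,
certified base set with $d(Y)\le t+1$. By Lemma~\ref{le:run}, it suffices to show that
$Y$ leads to $T$.

For a node $x$ on the path from $a'$ to $a$, let $A_x$ be the set of vertices that occur
below $x$ but not at $x$. From $Y$ we reach $A_{a'}$ by grafting small components. Given
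$A_x$ with $x\ne a$, let $x'$ be the parent of $x$. Add by vertex steps the vertices
that occur at $x$ but not at $x'$. If $x'\ne a$, then graft the components formed by
the vertices that occur only in twigs attached to $x'$; this gives $A_{x'}$. All these
steps are legal. After a vertex step, the neighborhood is a proper subset of the
current bag, and after a graft it is a subset of the current bag.

The run ends with the set of all vertices that occur in the branch but not at $a$, and
$T$ is a union of components of this set. Intersecting every set of the run with $T$
therefore only shrinks neighborhoods and omits steps. This yields a run from $Y$ to $T$.
\qed
\end{proof}

Path decompositions need neither grafts nor forks. Appendix~\ref{se:pw} gives the
resulting simpler algorithm and proves the following.

\begin{theorem}\label{th:pw}
\textsc{Pathwidth} can be solved deterministically in $O^*(2.68^k)$ time on graphs with
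a vertex cover of size $k$.
\end{theorem}

\section{An $O^*(2.93^k)$ algorithm for \textsc{treewidth}}\label{se:forks}

We now construct $\cK$. Consider a fork of a minimum frame, with bag $\Omega$ and sides
$B_1,B_2,B_3$. Put
\[X=\Omega\cap C,\quad W=\Omega\cap S,\quad M=C\sm X,\quad m=|M|,\quad l_i=|B_i\cap C|.\]
Since $|\Omega|\le t+1\le k$, we have $|W|\le m$. Let $w_i$ be the number of vertices of
$W$ with no neighbor in $B_i$. By Lemma~\ref{le:fork}(i), $w_1+w_2+w_3\le|W|$, and $W$ is
contained in the neighborhood of the union of any two sides. So it is enough to guess
$X$ and to find two sides.

Each side is found by a branching procedure \textsc{Explore}$(M',\Sigma,J,\lambda)$,
where $\Sigma\subseteq M'\subseteq M$, $J\subseteq S$ and $0<\lambda<1$. It maintains
disjoint sets $I,O\subseteq M'$, initially $I=\Sigma$ and $O=\emptyset$. The other
vertices of $M'$ are \emph{undecided}. The procedure repeats the following.
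\begin{enumerate}
\item While an undecided vertex has a neighbor in $I$, add it to $I$.
\item Take the first unexamined vertex $s\in S\sm J$ with a neighbor in $I$. If there is
none, stop and return the union of $I$ and the accepted vertices.
\item If $s$ has a neighbor in $O$, reject it. Otherwise let $\Delta$ be the set of its
undecided neighbors. Accepting $s$ adds $\Delta$ to $I$.
\begin{itemize}
\item If $|\Delta|\le1$, accept $s$.
\item If $|\Delta|=2$, branch. Either accept $s$, with factor $\lambda^2$, or reject it
and add $\Delta$ to $O$, with factor $1-\lambda^2$.
\item If $|\Delta|\ge3$, branch. Either accept $s$, with factor $\lambda^3$, or reject
it, with factor $1-\lambda^3$.
\end{itemize}
\end{enumerate}
The \emph{value} of a node of the search tree is the product of the factors on the path
leading to it.

\begin{lemma}\label{le:explore}
Let $B$ be a side that is disjoint from $J$, with $B\cap C\subseteq M'$ and
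$l=|B\cap C|$. Let $\Sigma$ consist of one vertex of $C$ from each component of $B$.
Suppose that $(N(B)\cap S)\sm J$ has at most $w$ vertices, each with at least two
neighbors in $M'\sm B$. Then \textsc{Explore} returns $B$ at a leaf of value at least
\[\lambda^{l}\,(1-\lambda^3)^{w}
\Bigl(\frac{1-\lambda^2}{1-\lambda^3}\Bigr)^{(|M'|-l)/2}.\]
\end{lemma}
\begin{proof}
We follow the path that accepts exactly the examined vertices that lie in $B$, and
check that $I\subseteq B$ and $O\cap B=\emptyset$ hold throughout. The first rule
preserves this, because $N(B)\cap C\subseteq X$. If $s\in B$, then its neighbors lie in
$B\cup X$, so it has none in $O$, and $\Delta\subseteq B$. If $s\notin B$ and $s$ has no
neighbor in $O$, then $\Delta$ contains at least two vertices outside $B$. So rejection
is allowed, and if $|\Delta|=2$ then $\Delta\cap B=\emptyset$.

When the procedure stops, no edge of $G[B]$ leaves the returned set. That set meets
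every component of $B$, so it equals $B$.

An acceptance with factor $\lambda^j$ adds at least $j$ vertices to $I$. There are at
most $w$ rejections. At most $(|M'|-l)/2$ of them have factor $1-\lambda^2$, since each
of these adds two vertices of $M'\sm B$ to $O$. The bound follows.
\qed
\end{proof}

For $\Sigma,\Sigma'\subseteq M$ and $z,z'\in V\cup\{\bot\}$, the \emph{double search}
first runs
\[\textsc{Explore}(M,\ \Sigma,\ N[z]\cap S,\ 1/2).\]
At each leaf, with returned set $B$ disjoint from $\Sigma'$, it continues with
\[\textsc{Explore}(M\sm B,\ \Sigma',\ (N[z']\cup N(B))\cap S,\ 3/5).\]
When the second call returns $B'$, it outputs $X\cup(N(B\cup B')\cap S)$. Values are
multiplied across the two calls.

\begin{lemma}\label{le:value}
Let $\Omega$ be the bag of a fork of a minimum frame. For some $z,z'$ and some
$\Sigma,\Sigma'$ of size at most $\sqrt k$, the double search outputs $\Omega$ at a leaf
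of value at least $2^{-0.9475m}$.
\end{lemma}
\begin{proof}
Let $B_i$ and $B_j$ be two different sides of a fork with bag $\Omega$, neither of them
full. Choose $\Sigma$ and $\Sigma'$ for them as in Lemma~\ref{le:explore}, and take
$z=z_i$ and $z'=z_j$ from Lemma~\ref{le:fork}(ii).

Lemma~\ref{le:explore} applies to the first call with $w=|W|-w_i$. It applies to the
second call with $w=w_i$, because a vertex of $S$ outside $N(B_i)\cup B_i$ has no
neighbor in $B_i$. So $\Omega$ is output at a leaf of value at least
\[
\Bigl(\frac12\Bigr)^{l_i}\Bigl(\frac78\Bigr)^{m-w_i}\Bigl(\frac67\Bigr)^{(m-l_i)/2}
\cdot\Bigl(\frac35\Bigr)^{l_j}\Bigl(\frac{98}{125}\Bigr)^{w_i}
\Bigl(\frac{40}{49}\Bigr)^{(m-l_i-l_j)/2}.
\]
Taking logarithms and rounding the coefficients up, this value is at least
$2^{-e(i,j)}$, where
\[e(i,j)=0.4503\,m+0.7425\,l_i+0.5906\,l_j+0.1585\,w_i.\]

Suppose first that no fork with bag $\Omega$ has a full side. Then all six ordered pairs
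$(i,j)$ are available. Since $l_1+l_2+l_3\le m$ and $w_1+w_2+w_3\le m$, the average of
$e(i,j)$ is at most
\[\Bigl(0.4503+\frac{0.7425+0.5906+0.1585}{3}\Bigr)m=0.9475\,m.\]

Otherwise, among all full sides of forks with bag $\Omega$, choose one, $B$, with the
fewest vertices of $C$. By Lemma~\ref{le:full}, $B=B_i\cup B_j$ for two nonempty sides
of a fork with bag $\Omega$ whose third side is full. By the choice of $B$, neither
$B_i$ nor $B_j$ is full, and the third side has at least $l_i+l_j$ vertices of $C$.
Hence $l_i+l_j\le m/2$. We may assume $l_i\le l_j$, and then
\[e(i,j)\le\Bigl(0.4503+\frac{0.7425+0.5906}{4}+0.1585\Bigr)m<0.943\,m.\]
In both cases some pair gives the required value.
\qed
\end{proof}

\begin{theorem}\label{th:tw}
\textsc{Treewidth} can be solved deterministically in $O^*(2.93^k)$ time on graphs with
a vertex cover of size $k$.
\end{theorem}
\begin{proof}
Compute $C$ by Proposition~\ref{pr:vc}, and proceed as follows.
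\begin{enumerate}
\item For every $X\subseteq C$, all $\Sigma,\Sigma'\subseteq C\sm X$ of size at most
$\sqrt k$, and all $z,z'$, run the double search. Abandon every node whose value is
below $2^{-0.9475m}$, where $m=k-|X|$. Let $\cK$ be the set of all outputs.
\item For $t=0,\dots,k-1$, run the marking algorithm with $\cK$. Return the least $t$
for which $V$ is marked, or $k$ if there is none.
\end{enumerate}
Values never increase along a path. So by Lemma~\ref{le:value}, for every $t\le k-1$,
the list $\cK$ contains the bags of all forks of all minimum frames. The answer is then
correct by Theorem~\ref{th:mark}.

The two factors at each branching sum to one. Hence the values of the nodes at any one
depth sum to at most one, and at most $2^{0.9475m}<1.929^m$ of these nodes are kept. The
depth is $O(n)$. Since $\sum_{X\subseteq C}1.929^{k-|X|}=2.929^k$, the first step takes
$O^*(2.929^kk^{O(\sqrt k)})$ time. By Theorem~\ref{th:mark}, so does the second. This is
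$O^*(2.93^k)$.

Recording the vertex $v$ used for each mark yields an optimal decomposition, as in the
proof of Proposition~\ref{pr:acp}.
\qed
\end{proof}

A bipartite graph has a vertex cover of size at most $n/2$, which gives the following.

\begin{corollary}
On bipartite graphs, \textsc{Treewidth} can be solved in $O(1.712^n)$ time and
\textsc{Pathwidth} in $O(1.638^n)$ time.
\end{corollary}

\section{Concluding remarks}

Neither \textsc{Treewidth} nor \textsc{Pathwidth} requires all $3^k$ traces on a vertex
cover. The natural target is $O^*(2^k)$, and we have not been able to reach it for
either problem. Our method is not enough for this: Lemma~\ref{le:list} already spends
more than $2^k$ by trying every set $L$ together with several separators. For treewidth
the bottleneck is the list of fork bags. By Theorem~\ref{th:mark}, any faster way of
producing this list lowers the base, down to $2.68+\varepsilon$.

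We know of no lower bound that explains these constants. The $2^{\Omega(n)}$ bound for
\textsc{Treewidth}~\cite{Bon} assumes the Exponential Time Hypothesis, which two recent
preprints claim to refute (see~\cite[Section 2.5]{Gas}). Our results do not use these
claims, and we do not know how to apply them to either problem. Whether $2^{o(k)}n^{O(1)}$
time is possible remains open.

\appendix

\section{\textsc{Pathwidth} parameterized by vertex cover}\label{se:pw}

By Proposition~\ref{pr:vs}, we must decide whether there is a linear run from
$\emptyset$ to $V$. All runs in this section are linear.

\begin{notation}
Let ${\cal Y}$ be the family of anchored sets $Y$ with $d(Y)\le k$ that are
$(N[z]\cap S)$-closed for some $z\in V\cup\{\bot\}$. For all $Y\in{\cal Y}$ and $v\in V$,
the family $\cU_p$ contains
\begin{itemize}
\item the members of the closure chains of $Y$ and of $Y+v$, and
\item for every $j\ge0$, the set obtained from $Y-v$ by deleting the first $j$ vertices
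of $S$ that are isolated in $G[Y-v]$.
\end{itemize}
\end{notation}

\begin{lemma}\label{le:pw}
If $G$ has pathwidth at most $t$, then there is a run from $\emptyset$ to $V$ all of whose
sets belong to $\cU_p$.
\end{lemma}
\begin{proof}
Let $U$ be a maximal closed anchored set that leads to $V$ and is reached from
$\emptyset$ by a run in $\cU_p$. Such a set exists, since $\emptyset$ qualifies. Note that
$U\in{\cal Y}$. Suppose that $U\ne V$, and apply Lemma~\ref{le:first} with $T=V$.

In case (a), the closure chain of $U+s$ extends the run inside $\cU_p$. By
Lemma~\ref{le:commit}, its last set leads to $V$. This contradicts the choice of $U$.

So (a) fails and (b) holds. Choose $Q$ maximal subject to (b) and $d(U\cup Q)\le t$. Let
$z$ be given by Lemma~\ref{le:spare} for $A=U\cup Q$ and $\Omega=N(Y)+v$. Put
$F=N[z]\cap S$. Then $Y\cap F=\emptyset$.

Suppose that $s\notin F$ is loose for $Y$. As $A\cup\Omega=N[Y]$, we have $d(A+s)\le t$.
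Also $d(Y+s)\le t$, and $Y+s$ leads to $V$ by Lemma~\ref{le:commit}. If $s\notin N(U)$,
then $s$ is adjacent to $v$ and $N(s)\subseteq N(A+s)$, so $Q$ could be enlarged by $s$.
If $s\in N(U)$, then every set between $U+s$ and $A+s$ is a union of components of
$A+s$. So $d(U+s)\le t$, and $U+s$ leads through $A+s$ to $Y+s$. This is case (a). Both
alternatives are impossible, and hence $Y\in{\cal Y}$.

The vertices of $S$ that are isolated in $G[Y-v]$ are exactly those of $Q$. So $\cU_p$
contains a run from $U$ through $U\cup Q$ to $Y$, followed by the closure chain of $Y$.
Its last set is closed and anchored, leads to $V$, and is larger than $U$, a
contradiction.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{th:pw}]
Compute $C$ by Proposition~\ref{pr:vc}, and proceed as follows.
\begin{enumerate}
\item List ${\cal Y}$ by applying Lemma~\ref{le:list} to every $L\subseteq C$ and every
$z$. This takes $O^*(2.68^k)$ time. Construct $\cU_p$, which is larger by at most a
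polynomial factor.
\item For $t=0,\dots,k-1$, search for a run from $\emptyset$ to $V$ in $\cU_p$. This is a
reachability problem in a digraph with $|\cU_p|$ nodes and outdegree at most $n$. Return
the least $t$ for which a run exists, or $k$ if there is none.
\end{enumerate}
The answer is correct by Proposition~\ref{pr:vs} and Lemma~\ref{le:pw}. If
$U_0,\dots,U_n$ is the run found and $U_i=U_{i-1}+v_i$, then the bags $N(U_i)+v_i$ form an
optimal path decomposition.
\qed
\end{proof}

\end{document}
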